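\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=cyan}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of a positive instance of Scott's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is $\chi$-bounded if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$. Scott (1997) conjectured that forbidding all induced subdivisions of a fixed graph $H$ always gives such a class. This is false in general, but Cameron, Sintiari and Spirkl (2026) proved it when $H$ is a complete bipartite graph with one more vertex, joined to exactly two vertices of one side.

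We give a short proof of their theorem. One extremal choice, of a maximal connected set, replaces both their classification of vertices and their use of highly connected subgraphs. The proof also improves the bound on $\chi$ from $\omega^{O(\omega)}$ to $2^{O(\omega)}$.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A class of graphs closed under induced subgraphs is \emph{$\chi$-bounded} if some function $f$, a \emph{binding function}, satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$ \cite{Gyarfas}. A \emph{subdivision} of a graph $H$ arises by replacing the edges of $H$ with internally disjoint paths of length at least one. We call $G$ \emph{$H$-free} if none of its induced subgraphs is a copy of $H$, and \emph{IS$H$-free} if none of them is a subdivision of $H$.

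Scott \cite{Scott} showed that IS$H$-free graphs are $\chi$-bounded whenever $H$ is a tree, and conjectured the same for all $H$. Pawlik et al.\ \cite{Pawlik} refuted the conjecture, and Chalopin et al.\ \cite{Chalopin} found that it fails even for some subdivisions of $K_4$. On the positive side, it holds for $K_4$ itself (Scott; see \cite{LMT}) and for $K_4$ with a single edge subdivided once (Esperet and Trotignon \cite{ET}).

Cameron, Sintiari and Spirkl \cite{CSS} recently settled an infinite family of further cases. In these, $H$ is obtained from a complete bipartite graph by adding a vertex with exactly two neighbours, both on one side. The family includes $K_4^{++}$, which arises from $K_4$ by subdividing each of two disjoint edges once. Their binding function is of the form $\omega^{O(\omega)}$.

In this note we give a shorter proof of their theorem for the whole family. It relies only on Ramsey's theorem and on a theorem of K\"uhn and Osthus, which is also the starting point of \cite{CSS}. With the quantitative estimates used in \cite{CSS}, it gives a binding function of the form $2^{O(\omega)}$.

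\section{Preliminaries}

For a set $Q$ of vertices of a graph $G$, let $N(Q)$ consist of the vertices not in $Q$ that are adjacent to some vertex of $Q$, and let $N[Q]=Q\cup N(Q)$. We write $N(v)$ for $N(\{v\})$. The set $Q$ is \emph{connected} if it is non-empty and the induced subgraph $G[Q]$ is connected. Of two disjoint sets, one is \emph{complete} to the other if all edges between them are present, and \emph{anticomplete} if none is. We use the same words for single vertices. We denote by $K_r(s)$ the complete $r$-partite graph with $s$ vertices in each part.

The following result supplies the base case of our induction.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For each graph $H$ and each integer $t\ge1$ there is an integer $d(H,t)$ with the following property: every non-null IS$H$-free graph with no $K_{t,t}$ subgraph (induced or not) has average degree less than $d(H,t)$.
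\end{theorem}

For $a,b\ge1$, let $\cP_{a,b}$ be the graph obtained from the complete bipartite graph with sides $A$ and $B\cup\{x,y\}$, where $|A|=a$ and $|B|=b$, by adding a vertex adjacent to $x$ and $y$ only. Thus $K_4^{++}=\cP_{2,1}$.

The next two results are not needed for $\chi$-boundedness. We use them only at the very end, to estimate the binding function.

\begin{theorem}[Bourneuf, Buci\'c, Cook and Davies \cite{BBCD}; Gir\~ao and Hunter \cite{GH}]\label{thm:poly}
For each fixed $H$, the number $d(H,t)$ in Theorem~\ref{thm:KO} can be taken to be bounded by a polynomial in $t$.
\end{theorem}

Alon, Pach and Solymosi proved that the Erd\H{o}s--Hajnal property is preserved by substitution. As observed in \cite{CSS}, this applies to $\cP_{a,b}$, which is a four-vertex path with independent sets substituted for its vertices.

\begin{theorem}[Alon, Pach and Solymosi \cite{APS}]\label{thm:APS}
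For all $a,b\ge1$ there is $\varepsilon>0$ such that each $\cP_{a,b}$-free graph with $n$ vertices has a clique or an independent set of size at least $n^{\varepsilon}$.
\end{theorem}

\section{The Main Result}

Let $\cC_a$ be the class of IS$\cP_{a,a}$-free graphs. If $a',b'\le a$, then each subdivision of $\cP_{a,a}$ contains an induced subdivision of $\cP_{a',b'}$, and so all IS$\cP_{a',b'}$-free graphs lie in $\cC_a$. Hence the following statement covers the whole family.

\begin{theorem}\label{thm:main}
For every integer $a\ge2$, the class $\cC_a$ is $\chi$-bounded. Moreover, there is a constant $C=C(a)$ such that $\chi(G)\le C^{\omega(G)}$ for all $G\in\cC_a$.
\end{theorem}

The first assertion is the theorem of \cite{CSS}. The proof there passes to a highly connected subgraph of large chromatic number \cite{AKTSS,Nguyen}, and fixes a complete multipartite ``template'' in it, in the manner of Kierstead and Penrice \cite{KP} and Kierstead and Zhu \cite{KZ}. All other vertices are sorted into four types. The analysis of these types ends with either a small dominating set or a small cutset.

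We keep from \cite{CSS} the templates and the aim of finding a small cutset. The difference is that we do not fix a template in advance. We take a connected set $Q$, maximal subject to having several non-neighbours in each part of \emph{some} template. Maximality is then used twice. First, each vertex of $N(Q)$ is almost complete to a part of the template, and this forces $N(Q)$ to be small. Second, deleting the neighbours of one vertex from $G\sm N[Q]$ destroys all templates there, so $G\sm N[Q]$ has small chromatic number by induction. These two facts allow us to extend a colouring of $N[Q]$ to $G$.

Growing a connected set until its non-neighbours are easy to colour is in the spirit of Gy\'arf\'as's path argument \cite{Gyarfas}. Induction on the number of parts of an excluded multipartite graph is used, for example, by Nguyen, Scott and Seymour \cite{NSS}, and our recursion is modelled on that of Erd\H{o}s and Szekeres \cite{ES}.

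We bound $|N(Q)|$ in Section~\ref{section:attach} and carry out the induction in Section~\ref{section:main}.

\section{Attaching a connected set to a complete multipartite graph}\label{section:attach}

From here on, $a\ge2$ is fixed. Let $\cR(w,s)$ be the least integer $n$ such that every graph in $\cC_a$ with at least $n$ vertices and clique number at most $w$ has an independent set of size $s$. It exists by Ramsey's theorem, and it is non-decreasing in $s$.

Our first lemma records the configuration that also appears in Claims 4--6 of \cite{CSS}.

\begin{lemma}\label{lem:path}
Let $Q$ be a connected set in a graph $G\in\cC_a$. Let $A,B\subseteq V(G)\sm N[Q]$ be disjoint independent sets, complete to each other, with $|A|,|B|\ge a$. Then any two vertices of $N(Q)$ that are complete to $A$ and anticomplete to $B$ are adjacent.
\end{lemma}

\begin{proof}
Suppose that $x,y$ are two such vertices and are non-adjacent. A shortest path from $x$ to $y$ with interior in $Q$ is induced and has length at least two, and its interior is anticomplete to $A\cup B$. Together with $a$ vertices from each of $A$ and $B$, it induces a subdivision of $\cP_{a,a}$, a contradiction.
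\end{proof}

Let $X$ be an induced complete multipartite subgraph of $G$. We say that a set $Q$ \emph{spares} $X$ if each part of $X$ has at least $a$ vertices outside $N[Q]$. The counting in the next proof adapts that in Lemma 3 and Claim 6 of \cite{CSS}.

\begin{lemma}\label{lem:small}
Let $r\ge2$ and $s\ge1$, and let $G\in\cC_a$ be $K_{r+1}(s)$-free with $\omega(G)\le w$. Let $X$ be an induced copy of $K_r(3as)$ in $G$, and let $Q$ be maximal under inclusion among the connected sets that spare $X$. Then
\[
|N(Q)|\le \cR(w,s)+w^3(3as)^a .
\]
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the parts of $X$, and put $Y_i=X_i\sm N[Q]$, so that $|Y_i|\ge a$. For $j\ne i$, the set $X_i\sm Y_i$ is complete to $Y_j$ and anticomplete to $Y_i$. In particular it is disjoint from $Q$, and so lies in $N(Q)$. By Lemma~\ref{lem:path} it is a clique, and it is also independent. Hence $|Y_i|\ge 3as-1$ for all $i$.

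Call $v\in N(Q)$ \emph{dense} to $Y_i$ if $v$ has fewer than $a$ non-neighbours in $Y_i$. Each $v\in N(Q)$ is dense to some $Y_i$, since otherwise the connected set $Q\cup\{v\}$ would spare $X$.

Let $Z$ be the set of vertices of $N(Q)$ that are dense to every $Y_i$. An independent set of size $s$ in $Z$ would have at least $3as-1-(a-1)s\ge s$ common neighbours in each $Y_i$, giving an induced $K_{r+1}(s)$. Therefore $|Z|<\cR(w,s)$.

For each $v\in N(Q)\sm Z$, choose a pair $(i,B)$ such that $v$ is dense to $Y_i$, and $B$ is a set of $a$ non-neighbours of $v$ in some $Y_j$ with $j\ne i$. Two vertices with the same pair $(i,B)$ have at least $3as-1-2(a-1)\ge a$ common neighbours in $Y_i$. They are adjacent by Lemma~\ref{lem:path}, with $A$ the set of these common neighbours. So each pair is chosen at most $w$ times. There are at most $r^2(3as)^a$ pairs and $r\le w$, so $|N(Q)\sm Z|\le w^3(3as)^a$.
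\end{proof}

\section{Proof of the main theorem}\label{section:main}

\begin{theorem}\label{thm:details}
Let $w\ge1$ be an integer, and put
\[
m=(3a)^w,\qquad t=\cR(w,m),\qquad k=\max\{d(\cP_{a,a},t),\ t+w^3m^a\}.
\]
Then $\chi(G)<4^wk$ for every $G\in\cC_a$ with $\omega(G)\le w$.
\end{theorem}

\begin{proof}
For $2\le r\le w+1$, let $T_r=K_r\big((3a)^{w+1-r}\big)$. As $T_{w+1}=K_{w+1}$, the theorem is the case $p=r=w$ of the following claim.

\begin{claim}\label{claim:induction}
Let $0\le p\le w$ and $1\le r\le w$. If $G\in\cC_a$ is $T_{r+1}$-free and $\omega(G)\le p$, then $\chi(G)\le(2^{p+r}-1)k$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:induction}.}
We use induction on $p+r$, the case $p=0$ being trivial. If $r=1$, then $G$ has no $K_{t,t}$ subgraph, since independent sets of size $m$ in its two sides would give an induced $T_2$. By Theorem~\ref{thm:KO}, each non-null induced subgraph of $G$ has a vertex of degree less than $k$, and so $\chi(G)\le k$.

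Now let $p\ge1$ and $r\ge2$, and put $c=(2^{p+r-1}-1)k$. We must show that $\chi(G)\le 2c+k$. Let $G$ be a counterexample with as few vertices as possible; then $G$ is connected. For all $R\subseteq V(G)$ and $v\in V(G)$,
\begin{equation}\label{eq:split}
\text{if $G[R\sm N(v)]$ is $T_r$-free, then $\chi(G[R])\le 2c$.}
\end{equation}
Indeed, $G[R\cap N(v)]$ is $c$-colourable by the case $(p-1,r)$, and $G[R\sm N(v)]$ is $c$-colourable by the case $(p,r-1)$.

Take any vertex $u$. By \eqref{eq:split} with $R=V(G)$, there is an induced copy of $T_r$ in $G\sm N(u)$. It does not contain $u$, as $T_r$ has no isolated vertex, and its parts have size at least $a$. So $\{u\}$ spares it. We may therefore choose $Q$ maximal under inclusion among the connected sets that spare at least one induced copy of $T_r$ in $G$. Lemma~\ref{lem:small}, applied to such a copy with $s=(3a)^{w+1-(r+1)}$, gives $|N(Q)|\le k$.

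Let $R=V(G)\sm N[Q]$. This set is non-empty and $G$ is connected, so there is a vertex $v\in N(Q)$. The connected set $Q\cup\{v\}$ would spare any induced copy of $T_r$ in $G[R\sm N(v)]$, so by the maximality of $Q$ there is no such copy. Hence $\chi(G[R])\le 2c$ by \eqref{eq:split}.

By the minimality of $G$, we can colour $G\sm R$ with $2c+k$ colours. At least $2c$ of these do not appear on $N(Q)$, and we use them to colour $R$. Since $R$ is anticomplete to $Q$, this is a colouring of $G$, a contradiction. This proves Claim~\ref{claim:induction}, and with it the theorem.
\end{proof}

Theorem~\ref{thm:details} shows that $\cC_a$ is $\chi$-bounded, and it remains to estimate $k$. With $\varepsilon$ as in Theorem~\ref{thm:APS} for $\cP_{a,a}$, we have $t\le\lceil(w+m)^{1/\varepsilon}\rceil$. Since $w\le m$, Theorem~\ref{thm:poly} then gives $k\le m^{D}$ for a constant $D$ depending only on $a$. Consequently every $G\in\cC_a$ satisfies
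\[
\chi(G)\le\big(4(3a)^{D}\big)^{\omega(G)},
\]
which completes the proof of Theorem~\ref{thm:main}.

We do not know whether $\cC_a$ has a polynomial binding function. Our argument loses an exponential factor in two places: the parts of $T_r$ grow geometrically as $r$ decreases, and \eqref{eq:split} doubles the number of colours at each step.

\begin{thebibliography}{99}

\bibitem{AKTSS} N.~Alon, D.~Kleitman, C.~Thomassen, M.~Saks and P.~Seymour. Subgraphs of large connectivity and chromatic number in graphs of large chromatic number. \emph{J. Graph Theory} 11 (1987), 367--371.

\bibitem{APS} N.~Alon, J.~Pach and J.~Solymosi. Ramsey-type theorems with forbidden subgraphs. \emph{Combinatorica} 21 (2001), 155--170.

\bibitem{BBCD} R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies. On polynomial degree-boundedness. \emph{Advances in Combinatorics} (2024). arXiv:2311.03341.

\bibitem{CSS} K.~Cameron, N.~L.~D.~Sintiari and S.~Spirkl. A positive instance of Scott's Conjecture on induced subdivisions. arXiv:2602.11990, 2026.

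\bibitem{Chalopin} J.~Chalopin, L.~Esperet, Z.~Li and P.~Ossona de Mendez. Restricted frame graphs and a conjecture of Scott. \emph{Electron. J. Combin.} 23 (2016). arXiv:1406.0338.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{ET} L.~Esperet and N.~Trotignon. Coloring graphs with no induced subdivision of $K_4^+$. Preprint, 2019.

\bibitem{GH} A.~Gir\~ao and Z.~Hunter. Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree. arXiv:2310.18452, 2023.

\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19 (1987), 413--441.

\bibitem{KP} H.~A.~Kierstead and S.~G.~Penrice. Radius two trees specify $\chi$-bounded classes. \emph{J. Graph Theory} 18 (1994), 119--129.

\bibitem{KZ} H.~A.~Kierstead and Y.~Zhu. Radius three trees in graphs with large chromatic number. \emph{SIAM J. Discrete Math.} 17 (2004), 571--581.

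\bibitem{KO} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica} 24 (2004), 287--304.

\bibitem{LMT} B.~L\'ev\^eque, F.~Maffray and N.~Trotignon. On graphs with no induced subdivision of $K_4$. \emph{J. Combin. Theory Ser. B} 102 (2012), 924--947.

\bibitem{Nguyen} T.~H.~Nguyen. Highly connected subgraphs with large chromatic number. \emph{SIAM J. Discrete Math.} 38 (2024), 243--260.

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour. Polynomial bounds for chromatic number VIII. Excluding a path and a complete multipartite graph. arXiv:2303.11766, 2023.

\bibitem{Pawlik} A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T.~Trotter and B.~Walczak. Triangle-free intersection graphs of line segments with large chromatic number. \emph{J. Combin. Theory Ser. B} 105 (2014), 6--10.

\bibitem{Scott} A.~D.~Scott. Induced trees in graphs of large chromatic number. \emph{J. Graph Theory} 24 (1997), 297--311.

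\end{thebibliography}

\end{document}
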